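# Positive bases, flat models and vector bundles over semirings lacking zero sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every field transcendental over ℚ has a ℚ-basis with nonnegative structure constants. So does every nonzero finite-dimensional algebra over such a field, for instance the real quaternions. This yields a complete classification of the fields that admit a lattice order, and shows that the order can always be chosen Archimedean. We also construct a nonzero finitely presented flat $\mathbb R_+$-algebra without real points, answering a question of Borger, and show that finitely presented flat models exist in every birational class of positive dimension. Finally, we prove that over every commutative semiring, fpqc-locally free modules of finite rank are Zariski-locally free. This answers a question of Borger and Jun.

## 1. Introduction

A module over a semiring *lacks zero sums* if $v+w=0$ implies $v=w=0$. Izhakian, Knebusch and Rowen [IKR] showed that such modules are rigid: any two direct decompositions have a common refinement. Their examples of such semirings inside rings include positive cones of ordered fields, sums of squares and character semirings.

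How much does the absence of zero sums force when the module is free, flat or locally free? In finite rank, Perron–Frobenius theory produces real eigenvalues. We show that in infinite rank almost nothing is forced. In finite rank, we show that the rigidity is strong enough to settle the descent problem for vector bundles.

Algebras are associative and unital. For an ordered ring $F$, put $F_+=\{a\in F:a\ge0\}$. A module over a commutative semiring is *flat* if tensoring with it preserves finite limits. Equivalently, it is a filtered colimit of free modules [K; BJ, §3].

### Positive bases and lattice orders

Let $F$ be an ordered field. A *positive basis* of an $F$-algebra $A$ is a basis $B$ containing $1$ whose structure constants lie in $F_+$. The cone $F_+B$ is then a semiring lacking zero sums, and it is free over $F_+$.

A *lattice order* on a ring is a translation-invariant partial order which is a lattice and whose nonnegative elements are closed under multiplication. It is *Archimedean* if $na\le b$ for all $n\ge1$ implies $a\le0$. A positive ℚ-basis gives an Archimedean lattice order with $1>0$, by comparing coordinates.

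Birkhoff and Pierce [BP] asked in 1956 whether ℂ has a lattice order. The best previous results known to me are these.

- Wilson [W] constructed non-total lattice orders on all subfields of ℝ other than ℚ. Schwartz [S] studied Archimedean lattice-ordered fields that are algebraic over a totally ordered subfield.
- Schwartz and Yang [SY] proved that a field has a *directed* partial order exactly when it satisfies condition (d) below. A directed order is much weaker than a lattice order.
- In October 2026, He [H] and Bao and Zhang [BZ] independently constructed lattice orders on ℂ. The solution for that field is theirs.

We settle the problem for all fields, and with a free positive cone.

**Theorem A.** *For a field $K$ the following are equivalent.*

- (a) *$K$ has a lattice order.*
- (b) *$K$ has an Archimedean lattice order with $1>0$.*
- (c) *$K$ has characteristic $0$ and has a positive ℚ-basis.*
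- (d) *$K$ has characteristic $0$ and is formally real or not algebraic over ℚ.*

The construction needs neither division nor commutativity.

**Theorem B.** *The following algebras have positive bases.*

1. *Over ℚ: every integral domain that contains ℚ and is not algebraic over it.*
2. *Over ℚ: every nonzero finite-dimensional algebra over a field transcendental over ℚ. This includes the real quaternions and all $M_n(\mathbb C)$.*
3. *Over any ordered field $F$: every commutative algebra of countable dimension that is not algebraic over $F$. This includes the coordinate ring of every affine variety of positive dimension.*

*In (1), the cone can be chosen to contain any prescribed algebraically independent set.*

For example, we may prescribe $-t^2$ with $t$ transcendental. Thus every field transcendental over ℚ, even ℝ or $\mathbb Q(t)$, has an Archimedean lattice order that extends to no total field order.

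### Finitely presented flat models

In algebraic geometry over ℕ [TV, Bo], one studies varieties through their flat models over ℕ or $\mathbb R_+$. Borger asked whether every nonzero finitely presented flat commutative $\mathbb R_+$-algebra has an ℝ-point, or even an $\mathbb R_+$-point.

The question is recorded as open in Zelich's 2026 thesis [Z, Chapter 1]. That thesis obtains an ℝ-point for finite reduced algebras. It also reports de Jong's theorem that $\mathbb R_+[x]/(ax\sim x^2+1)$ is flat exactly when $a\ge2$.

The answer to Borger's question is no, and the failure occurs in every birational class of positive dimension.

**Theorem C.**

1. *The finitely presented $\mathbb R_+$-algebra*
$$\mathbb R_+[X^{\pm1},Y^{\pm1}]\big/(X^2+Y^2+1\sim 2XY)$$
*is nonzero and flat, and has no homomorphism to ℝ.*
2. *Let $k\subseteq\mathbb R$ be a field, and let $K/k$ be a finitely generated field extension of positive transcendence degree. There is a finitely presented flat $k_+$-algebra $S\subset K$ that generates $K$ as a field and has no homomorphism to $\mathbb R_+$. If $k=\mathbb Q$, the same holds with ℕ in place of $k_+$.*

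### Vector bundles

Borger and Jun [BJ] proved that fpqc-locally free modules of finite rank over a commutative semiring are finitely generated projective. In rank one, they proved that these modules are Zariski-locally free. They left higher rank open. The usual proof for rings does not apply, because projective modules over local semirings need not be free.

**Theorem D.** *Over every commutative semiring, every fpqc-locally free module of finite rank is Zariski-locally free.*

Theorems A and B are proved in §§2–3, Theorem C in §§4–5, and Theorem D in §6.

## 2. Constructing positive bases

A *degree function* on an $F$-algebra $A$ is a map $\deg:A\to\mathbb R\cup\{-\infty\}$ such that $\deg 0=-\infty$ and, for $\lambda\in F^\times$,
$$\deg(\lambda a)=\deg a,\qquad \deg(a+b)\le\max(\deg a,\deg b),\qquad \deg(ab)\le\deg a+\deg b.$$

**Theorem 2.1.** *Let $A$ be an algebra with a degree function over an ordered field $F$. Let $X\subset A$ be a nonempty set of commuting elements. Assume that*

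- *$\deg f(X)=n$ for every nonzero homogeneous polynomial $f$ over $F$ of degree $n\ge 0$;*
- *$\dim_FA\le\kappa:=\max(|X|,\aleph_0)$.*

*Then $A$ has a positive basis whose cone contains $X$.*

The proof spreads $A$ over a well-ordered filtration in which only finitely many products must be made positive at each level.

*Proof.* **Step 1: a filtration with finite-dimensional steps.** Let $M=\mathbb N^{(X)}$. For $\alpha\in M$, write $x^\alpha$ for the corresponding monomial and $|\alpha|$ for its total degree.

Well-order $X$. Order $M$ first by total degree, and then by the exponent of the largest variable at which two elements differ. Then $\alpha<\beta$ implies $\alpha+\gamma<\beta+\gamma$. This is a well-order, since in degree $n$ it is the lexicographic order on nonincreasing $n$-tuples from $X$.

Choose a spanning family $(a_j)$ of $A$, indexed by an ordinal at most $\kappa$. For each $n$, the set $\{\alpha:|\alpha|>n\}$ has cardinality $\kappa$. So we can recursively choose pairwise distinct $\alpha_j\in M$ with
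$$|\alpha_j|>\max(0,\deg a_j).$$

Consider words in the letters $x\in X$ and $a_j$. Give $x$ the weight of the corresponding generator of $M$, and give $a_j$ the weight $\alpha_j$. The weight of a word is the sum of the weights of its letters.

Only finitely many words have a given weight $\alpha$. Indeed, $\alpha$ has finitely many expressions as an ordered sum of nonzero elements, and at most two letters share a weight.

Let $W_\alpha\subset A$ be the span of the values of the words of weight at most $\alpha$. Put $W_{<\alpha}=\sum_{\beta<\alpha}W_\beta$. Then
$$W_0=F,\qquad W_\beta W_\gamma\subseteq W_{\beta+\gamma},\qquad \bigcup_\alpha W_\alpha=A,\qquad \dim W_\alpha/W_{<\alpha}<\infty.$$

**Step 2: leading coefficients.** A word of weight $\beta$ containing no $a_j$ has value $x^\beta$. Any other word of weight $\beta$ has a value of degree less than $|\beta|$. Hence each $w\in W_\alpha$ can be written as
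$$w=f(X)+r,\qquad \deg r<|\alpha|,$$
where $f$ is homogeneous of degree $|\alpha|$, possibly zero, and involves only exponents $\le\alpha$. The first hypothesis makes $f$ unique.

Let $\ell_\alpha(w)$ be the coefficient of $x^\alpha$ in $f$. The linear form $\ell_\alpha$ vanishes on $W_{<\alpha}$, and $\ell_\alpha(x^\alpha)=1$. Since the order on $M$ is strictly compatible with addition,
$$\ell_{\beta+\gamma}(ww')=\ell_\beta(w)\,\ell_\gamma(w')\qquad(w\in W_\beta,\ w'\in W_\gamma).\tag{1}$$

**Step 3: the basis.** We recursively choose finite sets $B_\alpha\subset W_\alpha$ that lift a basis of $W_\alpha/W_{<\alpha}$ and on which $\ell_\alpha=1$. Start with $B_0=\{1\}$.

Let $\alpha>0$, and suppose that all earlier sets have been chosen. Their union $B_{<\alpha}$ is a basis of $W_{<\alpha}$. The set
$$\Pi_\alpha=\{x^\alpha\}\cup\{bb':b\in B_\beta,\ b'\in B_\gamma,\ \beta+\gamma=\alpha,\ \beta,\gamma\ne0\}$$
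is a finite subset of $W_\alpha$, and $\ell_\alpha=1$ on it by (1).

Choose $e_1,\dots,e_d\in W_\alpha$ lifting a basis of $W_\alpha/W_{<\alpha}$, with all $\ell_\alpha(e_i)=1$. For $p\in\Pi_\alpha$, write $p\equiv\sum_i p_ie_i$ modulo $W_{<\alpha}$. Then $\sum_i p_i=1$.

Choose $N\in F_+$ with $p_i+N\ge0$ for all $p$ and $i$. Set
$$c_i=(1+dN)e_i-N\sum_je_j,\qquad \lambda_i(p)=\frac{p_i+N}{1+dN}.$$
Since $\sum c_i=\sum e_i$, the $c_i$ again lift a basis. Also $\ell_\alpha(c_i)=1$. The $\lambda_i(p)$ are nonnegative and have sum $1$, and
$$r_p:=p-\sum_i\lambda_i(p)c_i\in W_{<\alpha}.$$

There are finitely many $r_p$, and each has finite support in $B_{<\alpha}$. So there is $h\in F_+B_{<\alpha}$ with $h+r_p\in F_+B_{<\alpha}$ for all $p\in\Pi_\alpha$. Define
$$B_\alpha=\{c_1-h,\dots,c_d-h\}.$$
This set has the two required properties. Moreover,
$$p=\sum_i\lambda_i(p)(c_i-h)+(h+r_p)\in F_+(B_\alpha\cup B_{<\alpha})\qquad(p\in\Pi_\alpha).$$

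The union $B=\bigcup_\alpha B_\alpha$ is a basis of $A$. Every element of $X$ lies in some $\Pi_\alpha$, as does every product of two elements of $B\setminus\{1\}$. All of them therefore lie in $F_+B$. ∎

**Proof of Theorem B.** Let $X$ be a transcendence basis of a field extension $L/F$. Total degree on $F(X)$ is the negative of a valuation. This valuation extends to the algebraic extension $L$, with values in ℚ. We obtain a degree function on $L$ satisfying the first hypothesis of Theorem 2.1.

(1) Extend the prescribed set to a transcendence basis $X\subset A$ of the fraction field of $A$. Then $X\neq\emptyset$ and $|A|=\max(|X|,\aleph_0)$, so Theorem 2.1 applies.

(2) Let $L$ be the ground field and $X$ a transcendence basis of $L/\mathbb Q$. Embed $A$ in $M_n(L)$ by the regular representation. Define the degree of a matrix to be the largest degree of an entry. The elements of $X$ act as scalar matrices and $|A|=|L|$, so Theorem 2.1 applies.

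(3) Let $x\in A$ be transcendental over $F$. Choose a prime ideal $\mathfrak p$ disjoint from $F[x]\setminus\{0\}$. Extend $x$ to a transcendence basis of the fraction field of $A/\mathfrak p$, and pull the resulting degree function back to $A$. Apply Theorem 2.1 with $X=\{x\}$. ∎

## 3. The classification of lattice-orderable fields

It remains to treat algebraic fields. The following lemma uses Wilson's idea [W] of choosing a narrow cone around a real embedding.

**Lemma 3.1.** *Let $K_0\subsetneq K_1\subset\mathbb R$ be number fields. Every positive ℚ-basis $B_0$ of $K_0$ consisting of positive real numbers extends to such a basis of $K_1$.*

*Proof.* Let $u=\sum_{b\in B_0}b$. For each $b\in B_0$, the set $B_0b$ spans $K_0$. Hence multiplication by $u$ has a strictly positive matrix in the basis $B_0$. The inclusion $K_0\subset\mathbb R$ is a positive left eigenvector of this matrix. By Perron's theorem,
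$$\gamma\in K_0,\ \gamma>0\quad\Longrightarrow\quad u^N\gamma\in\mathbb Q_+B_0\ \text{ for all large }N.\tag{2}$$

Write $K_1\otimes_{K_0}\mathbb R=\mathbb R\times D$, where the first factor is the given embedding, and let $d=\dim_{\mathbb R} D$. Choose a simplex $\Delta\subset D$ with vertices $1_D,v_1,\dots,v_d$ and with $0$ in its interior.

For $0<\delta<1$, put $c_0=1$ and $c_j=(1,\delta v_j)$. The simplex with vertices $1_D,\delta v_1,\dots,\delta v_d$ contains $\delta\Delta$. For small $\delta$, it therefore contains every $\delta^2v_iv_j$ in its interior. Thus $c_0,\dots,c_d$ is a basis, and
$$c_ic_j=\sum_{l=0}^d\gamma_{ij}^lc_l\quad\text{with all }\gamma_{ij}^l>0\qquad(i,j\ge1).$$

These conditions are open, and $K_1$ is dense in $\mathbb R\times D$. So we may take $c_1,\dots,c_d$ to be positive elements of $K_1$. Then $\gamma_{ij}^l\in K_0$.

Replacing $c_j$ by $u^Nc_j$ for $j\ge1$ multiplies each $\gamma_{ij}^l$ by $u^N$ or $u^{2N}$. By (2), for large $N$ the new constants lie in $\mathbb Q_+B_0$. Then $\{bc_l:b\in B_0,\ 0\le l\le d\}$ is the required basis. ∎

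**Proof of Theorem A.** The implications (c)⇒(b)⇒(a) are clear.

Assume (d). If $K$ is not algebraic over ℚ, then (c) follows from Theorem B(1). Otherwise $K$ embeds in ℝ and is the union of a finite or countable chain of number fields starting at ℚ. Apply Lemma 3.1 along this chain.

The implication (a)⇒(d) is known [SY]; we include a proof. The positive cone $P$ lacks zero sums and satisfies $P-P=K$, so $K$ has characteristic $0$. Suppose that $K$ is algebraic and $-1=\sum a_j^2$. Choose a number field $L$ containing all $a_j$ and generated by a nonempty finite set of nonzero elements of $P$. The ℚ-span of $P\cap L$ is closed under products and contains these generators, so it equals $L$.

Let $C$ be the real cone generated by $P\cap L$ in $L\otimes\mathbb R$. It is not the whole space. Otherwise, for nonzero $p\in P\cap L$, Carathéodory's theorem would express $-p$ as a nonnegative combination of linearly independent elements of $P\cap L$. The coefficients would be rational, giving a nontrivial zero sum in $P$.

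The dual cone $C^*$ is therefore nonzero. It is pointed because $C$ spans. Choose a primitive element $\theta\in P\cap L$ of $L$; a general ℕ-combination of spanning elements will do. The transpose of multiplication by $1+\theta$ preserves $C^*\setminus\{0\}$. Brouwer's theorem, applied to a compact base of $C^*$, gives a real eigenvalue. Hence $L$ has a real embedding, contradicting $-1=\sum a_j^2$. ∎

## 4. An explicit counterexample to Borger's question

For the ℝ-algebra $\mathbb C[x]$, a positive basis can be written down.

**Proposition 4.1.** *Put $y=x+i$. Then $\{1\}\cup\{x^n,y^n:n\ge1\}$ is a positive ℝ-basis of $\mathbb C[x]$.*

*Proof.* The leading term of $y^n-x^n$ is $nix^{n-1}$, so the set is a basis by triangularity.

Fix $n\ge2$ and put $m_a=x^ay^{n-a}$. Since $(x-y)^2=-1$,
$$2m_a-m_{a-1}-m_{a+1}=x^{a-1}y^{n-a-1}\qquad(0<a<n).$$
Solving this difference equation with boundary values $m_0=y^n$ and $m_n=x^n$ gives
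$$m_a=\frac an\,x^n+\frac{n-a}n\,y^n+\sum_{j=1}^{n-1}\frac{\min(a,j)\,\bigl(n-\max(a,j)\bigr)}{n}\;x^{j-1}y^{n-j-1}.$$
By induction on $n$, every monomial in $x,y$ has nonnegative coordinates. ∎

As in [IKR, §5], write $a\preceq b$ in a commutative monoid if $a+c=b$ for some $c$. We need a standard cancellation argument.

**Lemma 4.2.** *In a semiring in which $2$ is invertible, suppose that $a+c=b+c$, $c\preceq Na$ and $c\preceq Nb$ for some $N\in\mathbb N$. Then $a=b$.*

*Proof.* We may take $N$ to be a power of $2$. From $c\preceq Na$ we get $a+Na=b+Na$. By induction, $ja+Na=jb+Na$ for all $j$. Thus $2Na=Na+Nb$. By symmetry $2Nb=Na+Nb$, and we divide by $2N$. ∎

**Proof of Theorem C(1).** Let $S$ be the presented algebra. It has no homomorphism to ℝ, since there the relation would read $(X-Y)^2=-1$.

Let $S_0\subset\mathbb C[x]$ be the $\mathbb R_+$-algebra generated by $x$ and $y$. It is a free module by Proposition 4.1. Hence
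$$S_1=\bigcup_{n\ge0}(xy)^{-n}S_0\subset\mathbb C(x)$$
is an increasing union of free modules, so it is flat and nonzero. It suffices to show that the surjection $S\to S_1$, given by $X\mapsto x$ and $Y\mapsto y$, is injective.

Suppose that $f,g\in\mathbb R_+[X^{\pm1},Y^{\pm1}]$ have the same image. Then
$$f-g=h\,(X^2+Y^2+1-2XY)$$
for a real Laurent polynomial $h$. All terms of the last factor have even total degree. By treating even and odd parts separately, we may assume that all terms of $f,g,h$ have total degrees of the same parity.

Each $X^aY^b$ maps to a rational function of degree $a+b$ with leading coefficient $1$. So either $f=g=0$, or $f$ and $g$ have the same top total degree $n$. In the latter case, $h$ has top total degree at most $n-2$.

Split $h=h_+-h_-$ according to the signs of its coefficients, and put $c=2XY(h_++h_-)$. Moving negative terms across and using the defining relation gives $f+c=g+c$ in $S$.

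In $S$ we also have
$$X/Y+Y/X+1/(XY)=2.$$
Every monomial of even total degree at most $0$ is a product of these three summands. It is therefore $\preceq$ some natural number. Comparing each term of $c$ with a top term of $f$, and with a top term of $g$, gives $c\preceq Nf$ and $c\preceq Ng$ for large $N$. By Lemma 4.2, $f=g$ in $S$. ∎

## 5. Flat models in every birational class

We prove Theorem C(2), using three published results.

- **The Kadison–Dubois theorem** [BS]. Let $T_0$ be a subsemiring of a commutative ring $O$, with $-1\notin T_0$. Suppose that for each $f\in O$ there is $N\in\mathbb N$ with $N\pm f\in T_0$. If $\varphi(g)>0$ for all ring homomorphisms $\varphi:O\to\mathbb R$ with $\varphi(T_0)\subseteq\mathbb R_+$, then $ng\in T_0$ for some integer $n\ge1$.
- **The equational criterion** [K; BJ, §3]. A $k_+$-module is flat if, for every relation $\sum r_ia_i=\sum r_i'a_i$, there are elements $z_l$ and scalars $c_{il}\in k_+$ such that $a_i=\sum_lc_{il}z_l$ for all $i$, and $\sum_ir_ic_{il}=\sum_ir'_ic_{il}$ for all $l$.
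- **The Effros–Handelman–Shen theorem** [EHS]. Let $G$ be a countable directed partially ordered abelian group with Riesz interpolation, in which $mf\ge0$ with $m\ge1$ implies $f\ge0$. Then its positive cone is a filtered colimit of monoids $\mathbb N^r$.

**Construction.** Choose a nontrivial valuation $v:K^\times\to\mathbb Q$ that is trivial on $k$. Choose nonzero field generators $u_1,\dots,u_r$ of $K/k$ with all $v(u_j)>0$. To obtain them, take an element of positive value together with arbitrary generators multiplied by high powers of it. Repeating $u_1$ in the list if necessary, we may assume that
$$s:=-(u_1^2+\dots+u_r^2)\ne0.$$

For the statement over $k_+$, put $\Lambda=k$. For the statement over ℕ, put $\Lambda=\mathbb Z[1/D]$, where $D$ is a positive even integer killing the torsion of the Noetherian ring $\mathbb Z[u_1,\dots,u_r]/(s)$. In both cases set $O=\Lambda[u_1,\dots,u_r]\subset K$. Then $O/sO$ is torsion-free.

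Because all $v(u_j)>0$, there is a $\Lambda$-algebra homomorphism $\varepsilon:O\to\Lambda$ killing the $u_j$. It satisfies $\varepsilon(g)\neq0$ exactly when $v(g)=0$. Define the semirings
$$T=\{0\}\cup\{s^ng:n\ge0,\ g\in O,\ \varepsilon(g)>0\},\qquad S=T[1/s].$$
Every nonzero element of $S$ has a unique expression $s^ng$ with $n\in\mathbb Z$ and $\varepsilon(g)>0$, since its valuation is $nv(s)$. We call $(n,\varepsilon(g))$ its *leading term*.

We have $S-S=O[1/s]$, so $S$ generates $K$ as a field. A homomorphism $S\to\mathbb R_+$ would send the unit $s$ to a positive number. It would also extend to a ring homomorphism $O[1/s]\to\mathbb R$, which is impossible because $s=-\sum u_j^2$.

**Finite generation.** Let $T_0\subseteq T$ be generated over $\Lambda_+$ by $s$ and the elements $1\pm u_j$. The elements $f\in O$ with $N\pm f\in T_0$ for some $N$ form a subring, by the identity
$$NN'\pm fg=\tfrac12\bigl[(N+f)(N'\pm g)+(N-f)(N'\mp g)\bigr].$$
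This subring contains $\Lambda$ and all $u_j$, so it is $O$.

A homomorphism $O\to\mathbb R$ that is nonnegative on $T_0$ preserves the order of $\Lambda$, so it restricts to the inclusion on $\Lambda$. It is nonnegative on $s$, so it kills all $u_j$. It therefore equals $\varepsilon$.

Let $\varepsilon(g)>0$, and choose a dyadic rational $\delta$ with $0<\delta<\varepsilon(g)$. By Kadison–Dubois, $n(g-\delta)\in T_0$ for some $n\geq1$. Write $2^e=qn+\rho$ with $0\le\rho<n$. Then
$$2^eg=q\cdot n(g-\delta)+(qn\delta+\rho g).$$
The last bracket lies in $T_0$ for large $e$, because $N+g\in T_0$ for some $N$. Hence $g\in T_0$, and so $T=T_0$.

**Finite presentation.** Map $\Lambda_+[Y_1,\dots,Y_{2r},Z]$ onto $T$ by sending the $Y_i$ to the elements $1\pm u_j$, and $Z$ to $s$. We impose two finite sets of relations, all valid in $T$.

1. Take finitely many generators of the kernel of $\Lambda[Y,Z]\to O$. Write each as $f-g$ with $f,g\in\Lambda_+[Y,Z]$, and impose $f\sim g$.
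2. The images of $2-Y_i$, $2Y_i-1$ and $1-Z$ have $\varepsilon=1$, so they lie in $T$. Represent them by $p_i,q_i,p_0\in\Lambda_+[Y,Z]$, and impose
$$Y_i+p_i\sim2,\qquad 1+q_i\sim2Y_i,\qquad Z+p_0\sim1.$$

Let $\tilde T$ be the quotient. By the first set of relations, its ring of differences is $O$. By the second, every element of $\tilde T$ is $\preceq$ a natural number.

Every nonzero polynomial has the form $Z^na$, where $a$ has a nonzero term not involving $Z$. The second set of relations gives $1\preceq Na$ in $\tilde T$ for some $N$. Also, the image of $a$ in $O$ has $\varepsilon>0$, so $Z^na$ has nonzero image.

Suppose that two such elements $Z^na$ and $Z^mb$ have the same image in $T$. Then $n=m$, and $a$ and $b$ have the same image in $O$. Hence $a+c=b+c$ for some $c\in\tilde T$. Lemma 4.2 gives $a=b$.

Thus $\tilde T=T$, and $S=T[1/s]$ is finitely presented over $\Lambda_+$. If $\Lambda=\mathbb Z[1/D]$, then $\Lambda_+=\mathbb N[z]/(Dz\sim1)$, so $S$ is finitely presented over ℕ.

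**Flatness.** Order $O[1/s]$ by the cone $S$. We first prove Riesz interpolation: given $a_1,a_2\le b_1,b_2$, there is $c$ with $a_i\le c\le b_j$ for all $i,j$.

This is clear if the $a_i$ are comparable or the $b_j$ are comparable. Otherwise all $d_{ij}=b_j-a_i$ are nonzero. Two nonzero elements of $S$ with different leading terms are comparable, so all four $d_{ij}$ have the same leading term. Then all $d_{ij}-\frac12d_{11}$ lie in $S$, and $c=a_1+\frac12d_{11}$ works.

Suppose that $\Lambda=k$, and consider a relation $\sum r_ia_i=\sum r'_ia_i$ in $S$. Put
$$I=\{i:r_i>r_i'\},\qquad J=\{j:r_j<r_j'\},\qquad \lambda_i=|r_i-r'_i|.$$
Then $\sum_I\lambda_ia_i=\sum_J\lambda_ja_j$. Interpolation is equivalent to the Riesz refinement property [G, Chapter 2]. So there are $z_{ij}\in S$ with
$$a_i=\lambda_i^{-1}\sum_{j\in J}z_{ij}\quad(i\in I),\qquad a_j=\lambda_j^{-1}\sum_{i\in I}z_{ij}\quad(j\in J).$$
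These $z_{ij}$, together with the $a_l$ for $l\notin I\cup J$, satisfy the equational criterion. Hence $S$ is flat over $k_+$.

Suppose that $\Lambda=\mathbb Z[1/D]$. The group $O[1/s]/O$ is filtered by copies of $O/sO$, so it is torsion-free. If $mf=s^ng$ with $m\ge1$ and $\varepsilon(g)>0$, then $s^{-n}f\in O$ and $\varepsilon(s^{-n}f)>0$. Thus $f\in S$. The Effros–Handelman–Shen theorem now shows that $S$ is flat over ℕ. ∎

## 6. Vector bundles

All semirings in this section are commutative. We use the definitions of [BJ].

A semiring is *local* if it is nonzero and its nonunits are closed under addition. An $R$-algebra is *faithfully flat* if it is flat and base change to it reflects isomorphisms.

An $R$-module $P$ is *fpqc-locally free of finite rank* if there is a faithfully flat finite product $R'=\prod R_i$ with each $P\otimes R_i$ free of finite rank. It is *Zariski-locally free* if the modules $P[1/f]$ are free for a set of elements $f$ generating the unit ideal.

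We use three facts from [BJ, §§1, 2, 4].

- An fpqc-locally free module of finite rank is a retract of some $R^m$.
- A flat module over a semiring lacking zero sums also lacks zero sums.
- If $R\to R'$ is faithfully flat, then $R$ is the equalizer of $R'\rightrightarrows R'\otimes_RR'$.

The key is a substitute for the Cauchy–Binet formula that uses no subtraction. Its square case expresses the uniqueness of decompositions [IKR] for free modules; see also [T]. A square matrix is *monomial* if it is a permutation matrix times an invertible diagonal matrix.

**Lemma 6.1.** *Let $C$ be a semiring lacking zero sums. Let $X$ and $Y$ be matrices over $C$ of sizes $n\times m$ and $m\times n$, with $XY=I_n$. For an $n$-element subset $J\subseteq\{1,\dots,m\}$, put*
$$d_J=\sum_{f}w_f,\qquad w_f=\prod_{i=1}^nX_{i,f(i)}Y_{f(i),i},$$
*where $f$ runs over the bijections $\{1,\dots,n\}\to J$. Then $\sum_Jd_J=1$. If $d_J$ is a unit, then $C$ is a finite product of semirings, over each of which the columns of $X$ indexed by $J$ form a monomial matrix.*

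*Proof.* Since $C$ lacks zero sums, $XY=I_n$ gives
$$X_{ia}Y_{aj}=0\qquad(i\ne j).\tag{3}$$
Expand $1=\prod_i\sum_aX_{ia}Y_{ai}$. By (3), the terms indexed by non-injective maps vanish. Hence $\sum_J d_J=1$.

If $f\ne g$ are bijections onto $J$, then $f(i)=g(j)$ for some $i\ne j$. So $w_fw_g=0$ by (3). When $d_J$ is a unit, the elements $w_f/d_J$ are therefore orthogonal idempotents with sum $1$.

In the factor of $C$ belonging to $f$, all $X_{j,f(j)}$ and $Y_{f(j),j}$ are units. There, (3) gives $X_{i,f(j)}=0$ for $i\ne j$. ∎

**Proof of Theorem D.** Let $P$ be fpqc-locally free of finite rank. It is the image of an idempotent matrix $E\in M_m(R)$.

**Reductions.** Every nonzero commutative semiring maps to a field or to the Boolean semifield (Golan's theorem; see [BJ, §1]). So the rank of a finite free module over it is well defined. Hence $R_i\otimes R_j=0$ whenever the ranks over $R_i$ and $R_j$ differ. The idempotents of $R'$ that separate the ranks thus descend to $R$. Passing to a factor of $R$, we may assume $P\otimes R'\cong R'^n$.

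Freeness of rank $n$ is expressed by finitely many equations $U'U=I_n$ and $UU'=E$. If they are solvable over a localization $R_{\mathfrak m}$, they are solvable over $R[1/f]$ for some $f\notin\mathfrak m$. The hypothesis on $P$ is preserved by base change. So it suffices to prove that $P$ is free when $R$ is local.

**Case 1: $R$ is local and lacks zero sums.** Choose $\xi:R^m\to P$ and $\eta:P\to R^m$ with $\xi\eta=\mathrm{id}$.

Let $C$ be an $R$-algebra lacking zero sums, with $P\otimes C$ free of rank $n$. A basis turns $\xi,\eta$ into matrices $X,Y$, and so gives elements $d_J\in C$.

These elements do not depend on the basis. Indeed, a change of basis replaces $X,Y$ by $GX,YG^{-1}$. By Lemma 6.1 applied to $G$ and $G^{-1}$, we may pass to factors of $C$ and assume that $G$ is monomial. The change then only permutes the index $i$ in the products $X_{ia}Y_{ai}$, which leaves $d_J$ unchanged.

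Apply this to $C=R'$ and to $C=R'\otimes R'$, both of which lack zero sums. The two images of $d_J\in R'$ in $R'\otimes R'$ agree. Hence $d_J\in R$.

Since $\sum d_J=1$ and $R$ is local, some $d_J$ is a unit. By Lemma 6.1, the restriction $R^J\to P$ of $\xi$ becomes an isomorphism over $R'$. It is therefore an isomorphism.

**Case 2: $R$ is any local semiring.** Let $V$ be the ideal of additively invertible elements. If $1\in V$, then $R$ is a local ring and the projective module $P$ is free. So assume that $1\notin V$.

Then $V$ contains no units. For $v\in V$, the equation $(1+v)+(-v)=1$ shows that $1+v$ is a unit. The element $v'=(-v)(1+v)^{-1}\in V$ satisfies $v+v'+vv'=0$. Thus the non-unital ring $V$ is Jacobson radical, and hence so are its matrix rings. Explicitly, every square matrix $N$ over $V$ has a matrix $N'$ over $V$ with
$$N+N'+NN'=0=N+N'+N'N.\tag{4}$$

Let $\bar R$ be the quotient of $R$ by the congruence $a\sim a+v$ for $v\in V$. It lacks zero sums, since $a+b\in V$ implies $a,b\in V$. An element of $R$ is a unit whenever its image in $\bar R$ is, so $\bar R$ is local. By Case 1, $P\otimes\bar R$ is free of rank $n$.

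Lift the matrices expressing this freeness, and multiply them by $E$. We obtain matrices $U=EU$ and $U'=U'E$ over $R$ with
$$U'U=I_n+N_0,\qquad UU'=E+N,$$
where $N_0$ and $N$ have entries in $V$. Multiplying the second equation by $E$ on both sides, we may assume $N=ENE$.

By (4), $I_n+N_0$ is invertible. So $U:R^n\to P$ is injective.

For $N'$ as in (4), we have $N'=-N-NN'$, so $EN'=N'$. Hence
$$UU'(E+N')=E+N+N'+NN'=E.$$
So $U$ is also surjective, and $P$ is free. ∎

## 7. A remaining question

Proposition 4.1 gives a commutative $\mathbb R_+$-algebra without real points that is finitely generated as an algebra and free as a module. Theorem C gives one that is finitely presented and flat. I do not know whether a nonzero example can be both finitely presented as an algebra and free as a module.

## References

- **[BJ]** J. Borger and J. Jun, *Facets of module theory over semirings*, arXiv:2405.18645.
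- **[Bo]** J. Borger, *Witt vectors, semirings, and total positivity*, arXiv:1310.3013.
- **[BP]** G. Birkhoff and R. S. Pierce, *Lattice-ordered rings*, An. Acad. Brasil. Ci. 28 (1956), 41–69.
- **[BS]** E. Becker and N. Schwartz, *Zum Darstellungssatz von Kadison–Dubois*, Arch. Math. 40 (1983), 421–428.
- **[BZ]** H. Bao and Y. Zhang, *A lattice order on the complex field*, arXiv:2610.38300.
- **[EHS]** E. Effros, D. Handelman and C.-L. Shen, *Dimension groups and their affine representations*, Amer. J. Math. 102 (1980), 385–407.
- **[G]** K. R. Goodearl, *Partially Ordered Abelian Groups with Interpolation*, Amer. Math. Soc., 1986.
- **[H]** Z. He, *The existence of the compatible lattice order on the complex field ℂ*, arXiv:2610.37155.
- **[IKR]** Z. Izhakian, M. Knebusch and L. Rowen, *Decompositions of modules lacking zero sums*, arXiv:1511.04041.
- **[K]** Y. Katsov, *On flat semimodules over semirings*, Algebra Universalis 51 (2004), 287–299.
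- **[S]** N. Schwartz, *Lattice-ordered fields*, Order 3 (1986), 179–194.
- **[SY]** N. Schwartz and Y. Yang, *Fields with directed partial orders*, J. Algebra 336 (2011), 342–348; and *Archimedean partially ordered fields* (2023).
- **[T]** Y. Tan, *On invertible matrices over antirings*, Linear Algebra Appl. 423 (2007), 428–444.
- **[TV]** B. Toën and M. Vaquié, *Au-dessous de Spec ℤ*, J. K-Theory 3 (2009), 437–500.
- **[W]** R. R. Wilson, *Lattice orderings on the real field*, Pacific J. Math. 63 (1976), 571–577.
- **[Z]** I. Zelich, *The Miracle of Flatness in Algebraic Geometry*, Ph.D. thesis, Columbia University, 2026, arXiv:2607.17406.
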